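\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\begin{frontmatter}

\title{Unitary $R$-matrices which are not generated by monomial and Gaussian solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galindo and Rowell conjectured that every unitary $R$-matrix is generated by monomial solutions, solutions of group type, and solutions lying in twisted group-algebra towers, a class which contains the Gaussian solutions. We disprove this conjecture. We construct a unitary $R$-matrix from any conjugacy class of a finite group of rotations of an even-dimensional quadratic space over a large prime field. We then show that the double transpositions in the alternating group on seven points give infinitely many counterexamples. They remain counterexamples if direct sums are replaced by arbitrary gluings, and if $R$-matrices with the same normalised braid group character are identified, whatever their dimensions. The conjecture cannot be repaired by adding finitely many generators. All the $R$-matrices given by our construction have finite braid group images.
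\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $V$ be a finite-dimensional complex Hilbert space. In this paper an \emph{$R$-matrix} on $V$ is a unitary operator $R$ on $V\otimes V$ which satisfies the quantum Yang-Baxter equation
\[(R\otimes 1)(1\otimes R)(R\otimes 1)=(1\otimes R)(R\otimes 1)(1\otimes R).\]
It gives a unitary representation of the braid group $B_n$ on $V^{\otimes n}$ for every $n$, and it can be used as a gate in a quantum circuit. Rowell and Wang \cite{RW} and Galindo and Rowell \cite{GR14} conjectured that the images of these representations are always virtually abelian.

Few sources of $R$-matrices are known. In \cite{GR14}, Galindo and Rowell suggested that monomial solutions and the Gaussian solutions of Goldschmidt and Jones \cite{GJ} might account for much of the subject. This was the main motivation of Smoktunowicz and Smoktunowicz \cite{SS}, who used braces and indecomposable set-theoretic solutions to construct many monomial $R$-matrices. The Gaussian solutions were later placed in the larger class of solutions lying in towers of twisted group algebras \cite{GKRZ}. Recently Galindo and Rowell made a precise conjecture \cite[Conjecture 1.1]{GR26}:
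\begin{quote}
\emph{Up to equivalence, every unitary Yang-Baxter operator is generated by monomial, group-type and twisted group-algebra solutions.}
\end{quote}
Here equivalence means multiplication by a scalar and a unitary change of basis in $V$. Solutions are combined by tensor products, by direct sums, and by certain sums taken inside a single tower.

We show that this conjecture is false. If direct sums are taken only with the flip between the summands, there is already a counterexample on $\C^3$ (Example \ref{small}). That example is a twisted direct sum, and it disappears under a coarser notion of equivalence. The real question is whether the three classes account for all the \emph{braid group representations} which occur. We therefore allow any gluing of two $R$-matrices along a decomposition of $V$, and we identify two $R$-matrices, possibly of different dimensions, whenever their normalised characters agree up to a phase.

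Our main result, Theorem \ref{main}, gives infinitely many $R$-matrices $R_p$ with the following property. No $R$-matrix equivalent to $R_p$ in this wide sense is monomial, of group type, of tower type, decomposable, or a non-trivial tensor product. Consequently the $R_p$ must appear among the generators in any classification based on these operations.

The construction combines the two classical sources. A set-theoretic solution, conjugation in a finite group, moves the colours of the strands. The colours in turn determine which Gaussian-like operator is applied. Since the set-theoretic solution is indecomposable and the group is non-abelian, the two parts cannot be separated. The other main ingredient is an identity satisfied by the character of \emph{every} solution of tower type (Proposition \ref{mutation}). It allows us to exclude this class without classifying it.

Several of our tools have predecessors. The linear action in Section \ref{construction} is a twisted Burau representation (see \cite{Conway}), and its invariant form is built from the forms of Wall \cite{Wall}. The passage from symplectic to unitary representations of $B_n$ follows \cite{GJ}. The idea of passing the strands over auxiliary strands, in order to obtain a tensor power, is taken from Galindo's localization theorem \cite{Galindo}. We expect our representations to come from weakly group-theoretical braided fusion categories, to which \cite{Galindo} and \cite{GN} would apply, but we neither prove nor use this. Proposition \ref{mutation} is an analogue of the invariance of spin models under mutation of links \cite{Harpe}. Lemma \ref{partial} is a variant of results of Conti and Lechner \cite{CL, Lechner}.

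The paper is organised as follows. Section \ref{background} contains the definitions. Sections \ref{matrix} and \ref{towers} give properties of characters which exclude the known constructions. In Section \ref{construction} we construct the new $R$-matrices, and in Section \ref{seven} we study those related to the alternating group $\mathrm{Alt}_7$. The main theorem is proved in Section \ref{final}, and Section \ref{concrete} contains the small example. We do not settle the conjecture on virtually abelian images; all our examples satisfy it.

\section{Background information}\label{background}

\subsection{Characters and operations}

We write $\Tr$ for the trace and $\tr$ for the normalised trace, so that $\tr 1=1$. The generators of $B_n$ are $\sigma_1,\dots,\sigma_{n-1}$, and $w(b)$ is the exponent sum of a braid $b$. An $R$-matrix $R$ defines representations $\rho_R$ of $B_n$ on $V^{\otimes n}$, in which $\sigma_i$ acts as $R$ on the factors $i,i+1$. We denote this operator by $R_i$. The \emph{character} of $R$ is
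\[\chi_R(b)=\tr\rho_R(b).\]
It is compatible with the inclusions $B_n\subset B_{n+1}$.

\begin{definition}
Two $R$-matrices $R$ and $S$ are \emph{equivalent} if there is $\lambda\in\C$ with $|\lambda|=1$ such that $\chi_S(b)=\lambda^{w(b)}\chi_R(b)$ for all braids $b$. Their dimensions may differ.
\end{definition}

This is coarser than the equivalences used in \cite{GR26} and \cite{CL}. If $\chi_R=\chi_S$, then $\rho_R$ and $\rho_S$ have the same irreducible constituents for every $n$, by linear independence of characters. In particular $R$ and $S$ have the same eigenvalues.

The \emph{product} $R\boxtimes S$ of $R$-matrices on $V$ and $V'$ is $R\otimes S$, regarded as an $R$-matrix on $V\otimes V'$. By analogy with set-theoretic solutions, $R$ is \emph{decomposable} if there is an orthogonal decomposition $V=V_1\oplus V_2$ into non-zero subspaces such that
\[R(V_i\otimes V_j)=V_j\otimes V_i\qquad(i,j\le 2).\]
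The restrictions of $R$ to $V_1\otimes V_1$ and $V_2\otimes V_2$ are its \emph{blocks}. The direct sum of \cite{GR26} is the special case in which $R$ is the flip on $V_1\otimes V_2$ and $V_2\otimes V_1$.

\begin{definition}\label{generated}
The class \emph{generated} by a collection of $R$-matrices is the smallest class which contains the collection, is closed under equivalence and products, and contains every decomposable $R$-matrix whose two blocks belong to it.
\end{definition}

\subsection{The three known classes}

An $R$-matrix is \emph{locally monomial} if $V$ has a basis $X$ such that $R(x\otimes y)$ is a multiple of some $x'\otimes y'$, with $x',y'\in X$, for all $x,y\in X$.

It is of \emph{group type} if there are a basis $x_1,\dots,x_d$ and maps $g_j\in GL(V)$ such that $R(x_j\otimes v)=g_j(v)\otimes x_j$ for all $v\in V$. In this case the Yang-Baxter equation implies that $g$ preserves $V_g=\operatorname{span}\{x_j:g_j=g\}$; see \cite[Section 2.2]{GR26}.

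We now recall the third class from \cite[Section 3]{GR26}. Let $K$ be a finite abelian group, $\nu$ a normalised unitary $2$-cocycle on $K$, and $\tau$ a bicharacter on $K$. The algebra $T_n$ is generated by unitaries $U_i^\alpha$, for $1\le i<n$ and $\alpha\in K$, with relations
\[U_i^\alpha U_i^\beta=\nu(\alpha,\beta)U_i^{\alpha+\beta},\qquad
U_i^\alpha U_{i+1}^\beta=\tau(\alpha,\beta)U_{i+1}^\beta U_i^\alpha,\]
and $U_i^\alpha U_j^\beta=U_j^\beta U_i^\alpha$ for $|i-j|>1$. The monomials $U_1^{\alpha_1}\cdots U_{n-1}^{\alpha_{n-1}}$ form a basis. Let $\varepsilon(x)$ be the coefficient of $1$ in $x\in T_n$.

\begin{definition}
An $R$-matrix $R$ is of \emph{tower type} if there are $K,\nu,\tau$ as above, a function $c:K\to\C$, and unital homomorphisms $\Phi_n:T_n\to\End(V^{\otimes n})$, such that the elements $r_i=\sum_\alpha c(\alpha)U_i^\alpha$ are unitary, satisfy the braid relations in $T_n$, and $\Phi_n(r_i)=R_i$.
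\end{definition}

No other condition is placed on $c$. So this class contains the Gaussian solutions, the metric and cyclic families of \cite{GR26}, and every solution obtained by a sum inside a tower.

\subsection{The Weil representation}\label{weil}

Let $p\ge5$ be a prime and $\psi(t)=e^{2\pi i t/p}$ for $t\in\F_p$. Let $(P_k,\Omega)$ be the orthogonal sum of $k$ standard symplectic planes over $\F_p$, and let $S_k=(\C^p)^{\otimes k}$. We use the following standard facts \cite{Gerardin}.
\begin{itemize}
\item[(W1)] There are unitaries $\Lambda(v)$ on $S_k$, for $v\in P_k$, such that $\Lambda(v)\Lambda(v')=\psi(\frac12\Omega(v,v'))\Lambda(v+v')$, and $\tr\Lambda(v)=0$ for $v\ne0$.
\item[(W2)] There is a unitary representation $\omega$ of $\Sp(P_k)$ on $S_k$ such that $\omega(T)\Lambda(v)\omega(T)^{-1}=\Lambda(Tv)$. Moreover $\omega(T\oplus T')=\omega(T)\otimes\omega(T')$.
\item[(W3)] If $T(x)=x+a\,\Omega(v,x)v$, then $\omega(T)$ acts as $\psi(at^2/2)$ on the $\psi(t)$-eigenspace of $\Lambda(v)$.
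\end{itemize}

A \emph{symplectic bundle} for $B_n$ consists of a finite $B_n$-set $Y$, symplectic spaces $Q_y$ $(y\in Y)$ of the same dimension $2k$, and isometries $b:Q_y\to Q_{by}$ which are compatible with multiplication in $B_n$. Identify each $Q_y$ with $P_k$ and apply $\omega$. This gives a unitary representation of $B_n$ on $\C^Y\otimes S_k$, whose isomorphism class does not depend on the identifications. Its image is finite, and its normalised character is
\begin{equation}\label{bundlechar}
b\longmapsto\frac1{|Y|}\sum_{y:\ by=y}\tr\omega(b|_{Q_y}).
\end{equation}

\section{Matrix theory observations}\label{matrix}

Let $E:\End(V\otimes V)\to\End(V)$ be the normalised partial trace, $E(x\otimes y)=\tr(y)x$. For an integer $a$ put $Z_a=E(R^a)$.

\begin{lemma}\label{partial}
We have $\chi_R(\sigma_1^a\sigma_2^{-a})=\tr(Z_aZ_a^*)$. In particular, if $\chi_R(\sigma_1^a\sigma_2^{-a})=|\chi_R(\sigma_1^a)|^2$, then $Z_a$ is the scalar $\chi_R(\sigma_1^a)$.
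\end{lemma}

\begin{proof}
Write $Z=Z_a$. Take the normalised partial trace over the second and third factors in $R_2R_1^aR_2^{-1}=R_1^{-1}R_2^aR_1$. This gives $Z=E(R^{-1}(1\otimes Z)R)$. The map $x\mapsto E(x)\otimes1$ is an orthogonal projection for the Hilbert-Schmidt norm, and $R^{-1}(1\otimes Z)R$ has the same norm as $Z\otimes1$. Hence $R^{-1}(1\otimes Z)R=Z\otimes1$, and so
\[\chi_R(\sigma_1^a\sigma_2^{-a})=\tr(R^a(1\otimes Z^*))=\tr(R^a(Z^*\otimes1))=\tr(ZZ^*).\]
The last assertion is the equality case of the Cauchy-Schwarz inequality.
\end{proof}

\begin{proposition}\label{indec}
Suppose that for some odd $a$ we have $\chi_R(\sigma_1^a\sigma_2^{-a})=|\chi_R(\sigma_1^a)|^2$ and $|\chi_R(\sigma_1^a)|>\frac12$. Then $R$ is indecomposable.
\end{proposition}

\begin{proof}
Suppose that $V=V_1\oplus V_2$ is a decomposition with $\dim V_1\le\dim V_2$, and let $v\in V_1$ be a unit vector. Since $a$ is odd, $R^a(v\otimes y)$ is orthogonal to $v\otimes y$ for $y\in V_2$. Therefore $|\langle Z_av,v\rangle|\le\dim V_1/\dim V\le\frac12$. This contradicts Lemma \ref{partial}.
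\end{proof}

\begin{proposition}\label{eigen}
Suppose that $R$ is of group type, or that $R$ is locally monomial and $\chi_R(\sigma_1\sigma_2^{-1})=|\chi_R(\sigma_1)|^2\ne0$. Then for every $n$ the representation of $B_n$ on $V^{\otimes n}$ has a one-dimensional subrepresentation.
\end{proposition}

\begin{proof}
In the first case let $v\in V_g$ be an eigenvector of $g$. Then $v^{\otimes n}$ is an eigenvector of every $R_i$.

In the second case $Z_1$ is a non-zero scalar, by Lemma \ref{partial}. So its diagonal entries in the basis $X$ are non-zero. Hence for every $x\in X$ there is $y\in X$ such that $x\otimes y$ is an eigenvector of $R$. Repeating this we obtain a common eigenvector $x_1\otimes\dots\otimes x_n$.
\end{proof}

\begin{proposition}\label{prime}
Let $H_1,H_2$ be subgroups of the unit circle with $H_1\cap H_2=\{1\}$. Suppose that the set $\Sigma$ of eigenvalues of $R$ contains $1$ and is contained in $H_1\cup H_2$, but is contained in neither $H_1$ nor $H_2$. If $R$ is equivalent to $S\boxtimes S'$, then $S$ or $S'$ is a scalar.
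\end{proposition}

\begin{proof}
After rescaling $S$ and $S'$, their sets of eigenvalues $\Sigma_1,\Sigma_2$ both contain $1$, and $\Sigma=\Sigma_1\Sigma_2$. Let $1\ne\alpha\in\Sigma_1$ and $1\ne\beta\in\Sigma_2$. Since $\alpha$, $\beta$ and $\alpha\beta$ lie in $H_1\cup H_2$, the elements $\alpha$ and $\beta$ lie in the same subgroup $H_j$. So if neither $\Sigma_1$ nor $\Sigma_2$ equals $\{1\}$, then $\Sigma\subseteq H_j$ for some $j$, a contradiction.
\end{proof}

\section{$R$-matrices of tower type}\label{towers}

Let $R$ be of tower type, and let $r(b)\in T_n$ be the image of $b\in B_n$ under $\sigma_i\mapsto r_i$. For any characters $\theta_1,\dots,\theta_{n-1}$ of $K$, the rule $U_i^\alpha\mapsto\theta_i(\alpha)U_i^\alpha$ defines an automorphism of $T_n$. We call these \emph{gauge automorphisms}.

\begin{lemma}\label{towerchar}
For every braid $b$ we have $\chi_R(b)=\varepsilon(r(b))$.
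\end{lemma}

\begin{proof}
Let $b\in B_n$, and let $b'\in B_{2n}$ be obtained from $b$ by replacing each $\sigma_i$ by $\sigma_{i+n}$. The braids $b$ and $b'$ are conjugate in $B_{2n}$. Let $\theta$ be a gauge automorphism of $T_{2n}$ with $\theta_i=1$ for $i\ge n$. Then $\theta(r(b))$ is conjugate to $\theta(r(b'))=r(b')$, so
\[\tr\Phi_{2n}(\theta(r(b)))=\chi_R(b')=\chi_R(b).\]
The average of $\theta(r(b))$ over all such $\theta$ is the scalar $\varepsilon(r(b))$.
\end{proof}

\begin{proposition}\label{mutation}
Let $R$ be of tower type with $\chi_R(\sigma_1)\ne0$. Then for all $k\ge2$, all $x,x'\in B_k$ and all integers $a,b$,
\[\chi_R(x\,\sigma_k\sigma_{k-1}^a\sigma_k^{b-1}\,x')=\chi_R(x\,\sigma_k\sigma_{k-1}^b\sigma_k^{a-1}\,x').\]
\end{proposition}

\begin{proof}
Let $\mathcal E:T_{k+1}\to T_k$ delete all monomials with $\alpha_k\ne0$. It is an average of gauge automorphisms which fix $T_k$, so it is a map of $T_k$-bimodules and it preserves $\varepsilon$. By Lemma \ref{towerchar} it suffices to show that $\mathcal E(r_kr_{k-1}^ar_k^{b-1})$ is symmetric in $a$ and $b$.

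Write $r_{k-1}^a=\sum_\alpha c_a(\alpha)U_{k-1}^\alpha$, so that $c_1=c$. Put $z=c(0)=\chi_R(\sigma_1)$. Conjugation by $U_{k-1}^\alpha$ preserves the span of the elements $U_k^\beta$. Hence there are scalars $m_b(\alpha)$ such that
\[\mathcal E(r_kU_{k-1}^\alpha r_k^{b-1})=m_b(\alpha)U_{k-1}^\alpha.\]
The braid relation gives $r_kr_{k-1}r_k^{b-1}=r_{k-1}^{b-1}r_kr_{k-1}$. Applying $\mathcal E$ we get $c(\alpha)m_b(\alpha)=z\,c_b(\alpha)$ for all $b$ and $\alpha$. Therefore
\[\mathcal E(r_kr_{k-1}^ar_k^{b-1})=\sum_\alpha c_a(\alpha)m_b(\alpha)U_{k-1}^\alpha
=\frac1z\sum_\alpha c(\alpha)m_a(\alpha)m_b(\alpha)U_{k-1}^\alpha,\]
which is symmetric in $a$ and $b$.
\end{proof}

\section{A method of constructing $R$-matrices from orthogonal groups}\label{construction}

Let $p\ge5$ be a prime. Let $A$ be a vector space of dimension $2m$ over $\F_p$ with a non-degenerate symmetric bilinear form $(\cdot,\cdot)$. Let $G$ be a subgroup of $SO(A)$, and assume that
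\begin{equation}\label{large}
p>2m(|G|+1).
\end{equation}

\begin{lemma}\label{coset}
There is $u\in O(A)$ such that $1-uk$ is invertible for every $k\in G$.
\end{lemma}

\begin{proof}
We look for $u=(1+X)^{-1}(1-X)$ with $X$ skew-adjoint. It is enough to find $X$ at which the polynomial
\[\det(1+X)\prod_{k\in G}\det\bigl(1+X-(1-X)k\bigr)\]
does not vanish. Its degree is less than $p$, so it suffices to show that no factor is identically zero over the algebraic closure. There $SO(A)$ is an irreducible variety, and the elements $u$ of the above form make up a non-empty open subset of it. The open subset on which $1-uk$ is invertible contains $-k^{-1}$. So these two subsets meet.
\end{proof}

We fix such a $u$ and put $F=uG$.

\subsection{A linear action of the braid group}

For $k\in O(A)$ let $A_k=(1-k)A$. Then $A_k^\perp=\ker(1-k)$. Hence the formula
\[[(1-k)x',y]_k=(x',y)\qquad(x'\in A,\ y\in A_k)\]
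defines a bilinear form on $A_k$. Expanding $((1-k)x',(1-k)y')$ shows that
\begin{equation}\label{wall}
[x,y]_k+[y,x]_k=(x,y).
\end{equation}
It follows that
\begin{equation}\label{wall2}
[x,(1-k)t]_k=-(x,kt)\qquad(x\in A_k,\ t\in A).
\end{equation}

For a tuple $\bk=(k_1,\dots,k_n)\in G^n$ let $M(\bk)=A_{k_1}\oplus\dots\oplus A_{k_n}$. For $x,y\in M(\bk)$ and $f\in F$ define
\begin{align*}
s(x)&=\sum_ix_i,\\
L(x,y)&=\sum_i[x_i,y_i]_{k_i}+\sum_{i>j}(x_i,y_j),\\
\Omega_f(x,y)&=L(x,y)-[s(y),s(x)]_f.
\end{align*}
The last formula makes sense because $A_f=A$. By \eqref{wall}, both $L(x,x)$ and $[s(x),s(x)]_f$ equal $\frac12(s(x),s(x))$. So $\Omega_f$ is alternating.

Let $\sigma_i$ act on the positions $i,i+1$ of tuples and of vectors by
\begin{equation}\label{action}
(g,h)\mapsto(ghg^{-1},g),\qquad (x,y)\mapsto(gy,\ x+(1-g)y).
\end{equation}
The second formula is a bijection $A_g\oplus A_h\to A_{ghg^{-1}}\oplus A_g$. The first is the set-theoretic solution given by conjugation, and it preserves the product $k_1\cdots k_n$.

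\begin{lemma}\label{braid}
The maps \eqref{action} satisfy the braid relations, and they preserve $s$, $L$ and $\Omega_f$.
\end{lemma}

\begin{proof}
Over the tuple $(g,h,k)$, both $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ send $(x,y,z)$ to
\[\bigl(ghz,\ g(y+z-hz),\ x+(1-g)(y+z)\bigr).\]
Clearly $s$ is preserved. The terms of $L$ which involve other positions depend on the positions $i,i+1$ only through $x_i+x_{i+1}$, so it remains to consider $n=2$. By \eqref{wall2}, the value of $L$ on the images of $(x,y)$ and $(\tilde x,\tilde y)$ is
\[[y,\tilde y]_h+\Bigl([x,\tilde x]_g-(x,g\tilde y)+(y,\tilde x)+(y,(1-g)\tilde y)\Bigr)+(x+(1-g)y,\,g\tilde y).\]
This equals $[x,\tilde x]_g+[y,\tilde y]_h+(y,\tilde x)$, as required.
\end{proof}

\subsection{Splitting the form}

For $f\in F$ and $k\in G$ let $P(f,k)$ be the space $A_k$ with the form $\Omega_f$. Given $f\in F$ and $\bk\in G^n$, put $f_i=fk_1\cdots k_i\in F$. Let $M_i\subseteq M(\bk)$ consist of the vectors whose coordinates after the $i$-th are zero.

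\begin{lemma}\label{split}
The form $\Omega_f$ is non-degenerate on every $M_i$. For $i<j$, the projection onto the coordinates $i+1,\dots,j$ is an isometry from $M_i^\perp\cap M_j$ onto $(M(k_{i+1},\dots,k_j),\Omega_{f_i})$. In particular there is a canonical isometry
\begin{equation}\label{gram}
(M(\bk),\Omega_f)\cong P(f_0,k_1)\perp P(f_1,k_2)\perp\dots\perp P(f_{n-1},k_n).
\end{equation}
Under \eqref{gram}, a braid in $\langle\sigma_{i+1},\dots,\sigma_{j-1}\rangle$ acts on the summands $i+1,\dots,j$ as it does for the tuple $(k_{i+1},\dots,k_j)$ and the form $\Omega_{f_i}$. It acts as the identity on the other summands.
\end{lemma}

\begin{proof}
Put $k=k_1$. Let $y\in M(k_2,\dots,k_n)$ and $v=s(y)$. Let $x=(1-k)x'$ and $t=(1-f)^{-1}(x+v)$. For $\tilde x\in A_k$, \eqref{wall} gives
\[\Omega_f((x,y),(\tilde x,0))=[x,\tilde x]_k-(x,\tilde x)+[x+v,\tilde x]_f=(kx'+t,\tilde x).\]
This vanishes for all $\tilde x$ if and only if $(1-k)(kx'+t)=0$, that is, $x=(1-k^{-1})t$. Since $(1-f)t=x+v$, the condition is equivalent to
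\[v=(1-fk)k^{-1}t.\]
As $1-fk$ is invertible, for each $y$ there is exactly one $x$ with $(x,y)\in M_1^\perp$. Taking $y=0$ shows that $M_1$ is non-degenerate.

Let $(x,y)$ and $(\tilde x,\tilde y)$ lie in $M_1^\perp$, and put $\tilde v=s(\tilde y)$. Then
\[\Omega_f((x,y),(\tilde x,\tilde y))=\Omega_f((x,y),(0,\tilde y))=L(y,\tilde y)-[\tilde v,(1-f)t]_f.\]
By \eqref{wall2}, both $[\tilde v,(1-f)t]_f$ and $[\tilde v,v]_{fk}$ equal $-(\tilde v,ft)$. So the above value is $\Omega_{fk}(y,\tilde y)$. The first assertions follow by induction on $n$. The $l$-th summand in \eqref{gram} is $M_{l-1}^\perp\cap M_l$.

A braid in $\langle\sigma_{i+1},\dots,\sigma_{j-1}\rangle$ is an isometry which fixes $M_i$ pointwise. For $l\ge j$ it maps $M_l$ onto the corresponding subspace for the new tuple. It does not change the coordinates after the $j$-th, and it commutes with the projection onto the coordinates $i+1,\dots,j$. This proves the last two assertions.
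\end{proof}

In particular $\dim A_k$ is even for every $k\in G$.

\subsection{The $R$-matrix}

Let $C$ be a conjugacy class of $G$, and let $\dim A_g=2e$ for $g\in C$. The spaces $(M(\bg),\Omega_f)$, for $(f,\bg)\in F\times C^n$, form a symplectic bundle for $B_n$, where $B_n$ fixes $f$. Let $\pi_n$ be the associated unitary representation.

The space of $\pi_n$ is not yet a tensor power, because the $i$-th summand in \eqref{gram} depends on all the earlier entries of the tuple. We remove this dependence by storing an element of $F$ at every site.

\begin{theorem}\label{existence}
There is an $R$-matrix $R$ on a space $V$ of dimension $|G||C|p^{e+m}$ such that, for every $n$, the representation of $B_n$ on $V^{\otimes n}$ is a multiple of $\pi_n$. In particular all its braid group images are finite.
\end{theorem}

\begin{proof}
For $f\in F$, $g\in C$ and $k\in G$ fix isometries
\begin{equation}\label{choices}
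P(f,g)\cong P_e,\qquad P(f,k)\perp P_{m-\frac12\dim A_k}\cong P_m.
\end{equation}
We call the second summand in the last formula the \emph{padding} of $k$. It depends only on the conjugacy class of $k$.

Let $Y=F\times C$. To a word $((f_1,g_1),\dots,(f_n,g_n))\in Y^n$ associate the element $f_1$ and the tuple
\[\bk=(g_1,k_1,g_2,k_2,\dots,k_{n-1},g_n),\qquad k_i=(f_ig_i)^{-1}f_{i+1}\in G.\]
This is a bijection from $Y^n$ onto $F\times C^n\times G^{n-1}$. Attach to the word the orthogonal sum of $(M(\bk),\Omega_{f_1})$, the paddings of $k_1,\dots,k_{n-1}$, and one more copy of $P_m$. The summands in \eqref{gram} are $P(f_i,g_i)$ and $P(f_ig_i,k_i)$. So \eqref{choices} identifies the attached space with the orthogonal sum of $n$ copies of $P_e\perp P_m$.

Consider the elements
\[b_i=\sigma_{2i}\sigma_{2i-1}\sigma_{2i}^{-1}\in B_{2n-1}\qquad(1\le i<n).\]
They are the half twists along a chain of arcs which joins the odd-numbered points and passes on one side of the even-numbered points. Let $\gamma$ be the braid which moves the odd-numbered strands to the first $n$ positions, across the even-numbered ones, using inverse generators. Then $\gamma b_i\gamma^{-1}=\sigma_i$, so the $b_i$ satisfy the relations of $B_n$. By \eqref{action}, $b_i$ changes only three entries of $\bk$:
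\[(g,k,h)\longmapsto(ghg^{-1},\ gh^{-1}khg^{-1},\ g),\qquad(g,k,h)=(g_i,k_i,g_{i+1}).\]
The middle entry is replaced by a conjugate. We let $b_i$ fix $f_1$ and act as the identity on the paddings and on the extra copy of $P_m$. In this way we obtain a symplectic bundle for $B_n$ over $Y^n$.

The move preserves the product $g_ik_ig_{i+1}$. Hence it preserves $f_i$ and $f_{i+1}g_{i+1}$, and it changes only the letters $i,i+1$ of the word, by a rule which depends only on these two letters. By Lemma \ref{split}, it acts only on the copies $i,i+1$ of $P_e\perp P_m$. It acts there by a symplectic map which depends only on the same two letters, and which is the identity on the second copy of $P_m$.

Put $V=\C^Y\otimes S_{e+m}$. By (W2), in the associated representation on $V^{\otimes n}$ each $b_i$ acts on the factors $i,i+1$ by one and the same unitary operator $R$. Therefore $R$ is an $R$-matrix.

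Finally apply $\gamma$. It transforms our bundle into one indexed by $f\in F$ and the tuples $(g_1',\dots,g_n',k_1',\dots,k_{n-1}')\in C^n\times G^{n-1}$, on which $B_n$ acts by $\sigma_1,\dots,\sigma_{n-1}$. By Lemma \ref{split}, each fibre is the orthogonal sum of $(M(\bg'),\Omega_f)$ and a space of dimension $2mn$ on which $B_n$ acts trivially. So $\rho_R$ is a direct sum of $|G|^{n-1}p^{mn}$ copies of $\pi_n$.
\end{proof}

\section{$R$-matrices related to the alternating group $\mathrm{Alt}_7$}\label{seven}

From now on $p>15126$ is a prime with $p\equiv3\pmod4$. Let
\[A=\{x\in\F_p^7:x_1+\dots+x_7=0\}\]
with the standard form, and let $G=\mathrm{Alt}_7$ act by permuting the coordinates. Then $m=3$ and $|G|=2520$, so \eqref{large} holds. Let $C$ be the class of the $105$ double transpositions.

For $g\in C$, the space $A_g$ is the $(-1)$-eigenspace of $g$. It has an orthogonal basis of two vectors $w$ with $(w,w)=2$, and $[x,y]_g=\frac12(x,y)$. Let $R_p$ be the $R$-matrix given by Theorem \ref{existence}. It has dimension $264600\,p^4$. We denote its character by $\chi$. It can be computed from $\pi_n$ by \eqref{bundlechar}.

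\subsection{Pairs of double transpositions}

We regard $g\in C$ as a pair of disjoint edges on the points $1,\dots,7$. The order of $gh$ can be read off from the union of the edges of $g$ and $h$.
\begin{itemize}
\item The order is $5$ exactly when the union is a path on five points.
\item The order is $3$ exactly when $g\neq h$ and the edges of $g$ can be matched with those of $h$ so that two edges meet if and only if they are matched.
\item The order is $4$ exactly when the union is a path on four points together with a separate edge.
\end{itemize}
For a fixed $g$, the numbers of $h\in C$ are as follows.
\begin{equation}\label{table}
\begin{array}{c|cccccc}
\text{order of }gh&1&2&3&4&5&6\\\hline
\text{number of }h&1&8&36&24&24&12
\end{array}
\end{equation}

For an integer $a$, let $D_a$ be the symmetric $C\times C$ matrix with $D_a(g,h)=1$ if $(gh)^a=1$, and $D_a(g,h)=0$ otherwise.

\begin{lemma}\label{count}
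Let $W=D_3D_5(D_3D_5-D_5D_3)$. Then $\Tr W=-20160$.
\end{lemma}

\begin{proof}
The matrix $N=D_3D_5-D_5D_3$ is antisymmetric and invariant under $\mathrm{Sym}_7$. So $N(g,k)=0$ whenever some permutation interchanges $g$ and $k$. This leaves only the pairs for which $gk$ has order $4$. Up to interchanging $g$ and $k$, such a pair is conjugate to $g=(12)(34)$, $k=(23)(56)$.

If $gh$ has order $5$ and $hk$ has order $3$, then $h$ is one of
\[(23)(1x),\quad(23)(4x),\quad(13)(4x),\quad(24)(1x),\qquad x\in\{5,6\}.\]
This gives $8$ elements. If $gh$ has order $3$ and $hk$ has order $5$, then $h$ has one edge joining $\{2,3\}$ to $\{5,6\}$. The four choices for this edge are symmetric. If it is $(25)$, then the other edge is $(34)$, $(37)$ or $(46)$. This gives $12$ elements. Hence $N(g,k)=4$, and
\[\Tr W=-\tfrac12\sum_{g,k}N(g,k)^2=-\tfrac12\cdot105\cdot24\cdot16=-20160.\qedhere\]
\end{proof}

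For $w\in A_{g_i}\cap A_{g_{i+1}}$, let $n_i(w)\in M(\bg)$ have coordinates $-w,w$ in the positions $i,i+1$, and zeros elsewhere. Since $s(n_i(w))=0$, we have
\begin{equation}\label{pairing}
\Omega_f(n_i(w),x)=L(n_i(w),x)=\tfrac12(w,x_i+x_{i+1}).
\end{equation}
In particular the operators $\Lambda(n_i(w))$, for a fixed $i$, commute.

\begin{lemma}\label{two}
Let $\bg\in C^n$ and $(g,h)=(g_i,g_{i+1})$. Let $\ell$ be the order of $gh$, and let $I=A_g\cap A_h$. Then $I$ has an orthogonal basis $(w_r)$ of non-isotropic vectors, and the following hold.
\begin{itemize}
\item[1.] The braid $\sigma_i^j$ fixes $\bg$ if and only if $\ell\mid j$.
\item[2.] If $\ell\mid j$, and either $p\mid j$ or $I=0$, then $\sigma_i^j$ is the identity on $M(\bg)$.
\item[3.] If $\ell\mid j$, then $\omega(\sigma_i^j)$ acts as $\psi\bigl(j\sum_rt_r^2/(w_r,w_r)\bigr)$ on the joint eigenspace on which each $\Lambda(n_i(w_r))$ equals $\psi(t_r)$.
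\end{itemize}
\end{lemma}

\begin{proof}
Put $c=gh$. Then $\sigma_i^j$ sends $(g,h)$ to $(c^jg,c^jh)$, which proves part 1.

Since $p\nmid\ell$, we have an orthogonal decomposition $A=\ker(1-c)\perp A_c$. It is invariant under $\langle g,h\rangle$, so the maps \eqref{action} respect it. On $\ker(1-c)$ all the involutions $c^jg$ and $c^jh$ coincide, and their $(-1)$-eigenspace is $I$. So $I$ is non-degenerate.

On $(A_g\cap A_c)\oplus(A_h\cap A_c)$ the map $s$ is injective. Since $\sigma_i^\ell$ preserves this space and preserves $s$, it is the identity there. On $I\oplus I$ formula \eqref{action} reads
\begin{equation}\label{burau}
(x,y)\mapsto(-y,\ x+2y)=(x,y)+(-(x+y),\ x+y).
\end{equation}
Together with \eqref{pairing}, this shows that for $\ell\mid j$ and $x\in M(\bg)$,
\[\sigma_i^jx=x+\sum_r\frac{2j}{(w_r,w_r)}\,\Omega_f(n_i(w_r),x)\,n_i(w_r).\]
This is a product of commuting transvections. Parts 2 and 3 follow, the latter by (W3).
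\end{proof}

The joint eigenspaces in part 3 have equal dimensions, by (W1). Since $p\equiv3\pmod4$, we have $p^{-1}\sum_t\psi(at^2)=\pm i/\sqrt p$ for $a\ne0$. Note also that $\dim I=2$ if and only if $g=h$. So if $\ell\mid j$ and $p\nmid j$, then
\begin{equation}\label{gauss}
\tr\omega(\sigma_i^j)=
\begin{cases}
1&\text{if }\dim I=0,\\
\pm i/\sqrt p&\text{if }\dim I=1,\\
-1/p&\text{if }g=h.
\end{cases}
\end{equation}
This value depends only on $g$, $h$ and $j$.

\subsection{The character and the eigenvalues}

\begin{lemma}\label{fix}
Let $x\in\langle\sigma_1,\dots,\sigma_{j-1}\rangle$ and $y\in\langle\sigma_j,\sigma_{j+1},\dots\rangle$. Then $xy$ fixes a tuple $\bg$ if and only if both $x$ and $y$ fix it.
\end{lemma}

\begin{proof}
If $y\bg=x^{-1}\bg$, then this tuple agrees with $\bg$ in every position except possibly the $j$-th. It has the same product as $\bg$, so it equals $\bg$.
\end{proof}

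\begin{proposition}\label{values}
We have $\chi(\sigma_1)=-1/(105p)$ and $\chi(\sigma_1^{15p})=61/105$. For $a=1$ and for $a=15p$ we have $\chi(\sigma_1^a\sigma_2^{-a})=|\chi(\sigma_1^a)|^2$.
\end{proposition}

\begin{proof}
The braid $\sigma_1$ fixes $(g,h)$ only if $g=h$, so the first value follows from \eqref{gauss}. By Lemma \ref{fix}, $\sigma_1\sigma_2^{-1}$ fixes only the constant triples. For a constant triple, $\omega(\sigma_i^{\pm1})$ is a linear combination of the operators $\Lambda(n_i(w))$, in which the coefficient of $1$ is $-1/p$. Moreover $n_1(w)+n_2(w')=0$ only if $w=w'=0$. By (W1), $\tr\omega(\sigma_1\sigma_2^{-1})=1/p^2$. This settles the case $a=1$.

Let $a=15p$. By Lemma \ref{two}, $\sigma_i^{\pm a}$ fixes a tuple exactly when $g_ig_{i+1}$ has odd order, and then it acts as the identity on $M(\bg)$. By \eqref{table}, for each $g_i$ there are $61$ such elements $g_{i+1}$. Both assertions now follow from Lemma \ref{fix}.
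\end{proof}

\begin{proposition}\label{spectrum}
Let $\mu_j$ denote the group of $j$-th roots of unity. The set of eigenvalues of $R_p$ contains $\mu_5$, is contained in $\mu_5\cup\mu_{12p}$, and is not equal to $\mu_5$.
\end{proposition}

\begin{proof}
We decompose $\pi_2$ according to the orbits of $\sigma_1$ on $F\times C^2$. Suppose that $gh$ has order $5$. A vector in $A_g\cap A_h$ vanishes at every point fixed by $g$ or by $h$, and it is constant on the support of the $5$-cycle $gh$. This support contains a point fixed by $g$, so $A_g\cap A_h=0$. By Lemma \ref{two}, $\sigma_1$ cyclically permutes the five summands belonging to this orbit, and $\sigma_1^5$ acts as the identity. So the eigenvalues are the elements of $\mu_5$.

For all other pairs the order of $gh$ divides $12$, so $\sigma_1^{12p}$ acts as the identity. If this order is $2$, then $\sigma_1$ itself does not act as the identity.
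\end{proof}

\begin{proposition}\label{noline}
For $n>210$ the representation $\pi_n$ has no one-dimensional subrepresentation.
\end{proposition}

\begin{proof}
Suppose that $\xi\ne0$ spans one. The generators are conjugate, so $\sigma_i\xi=\lambda\xi$ for all $i$ and some $\lambda$. The set of pairs $(f,\bg)$ at which $\xi$ has a non-zero component is invariant under $B_n$. Since $n>2|C|$, every tuple contains some element $g$ at least three times. Inverse generators move an entry to the left without changing it. So $\xi$ has a non-zero component $\xi_0$ at a tuple which begins with $g,g,g$. This tuple is fixed by $\sigma_1$ and $\sigma_2$, and $\omega(\sigma_1)\xi_0=\omega(\sigma_2)\xi_0=\lambda\xi_0$.

By \eqref{burau}, $\sigma_1\sigma_2$ acts on the first three coordinates as $(x,y,z)\mapsto(z,x-2z,y+2z)$. This map is annihilated by $(t-1)(t^2-t+1)$, so its sixth power is the identity. Hence $\lambda^{12}=1$. Also $\lambda^p=1$, by Lemma \ref{two}. Therefore $\lambda=1$.

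Take an orthogonal basis $w_1,w_2$ of $A_g$ with $(w_r,w_r)=2$. Since $p\equiv3\pmod4$, the equation $t_1^2+t_2^2=0$ has only the zero solution in $\F_p$. By part 3 of Lemma \ref{two}, $\xi_0$ is therefore fixed by both $\Lambda(n_1(w_1))$ and $\Lambda(n_2(w_1))$. However $\Omega_f(n_1(w_1),n_2(w_1))=-1$ by \eqref{pairing}. So these two operators commute only up to a scalar different from $1$, and they have no common non-zero fixed vector.
\end{proof}

We now show that $\chi$ does not satisfy the identity of Proposition \ref{mutation}. For integers $a_1,\dots,a_4$ define elements of $B_5$ by
\[y_4=\sigma_4^{a_4},\qquad y_j=\sigma_{j+1}\,\sigma_j^{a_j}\,y_{j+1}\,\sigma_{j+1}^{-1}\quad(j=3,2,1),\]
and put $\beta(a_1,a_2,a_3,a_4)=\sigma_1^{60}y_1$. Notice that
\begin{equation}\label{shape}
\beta(a_1,a_2,a_3,a_4)=x\,\sigma_4\sigma_3^{a_3}\sigma_4^{a_4-1}\,x',
\end{equation}
where $x,x'\in B_4$ do not depend on $a_3$ and $a_4$.

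\begin{proposition}\label{asym}
We have $\chi(\beta(3p,5p,3p,5p))\ne\chi(\beta(3p,5p,5p,3p))$.
\end{proposition}

\begin{proof}
Let all the $a_j$ be multiples of $p$. Let $N_j(g,h)$ be the number of tuples $(g_j,\dots,g_5)$ with $(g_j,g_{j+1})=(g,h)$ which are fixed by $y_j$. This number is invariant under simultaneous conjugation of $g$ and $h$, and $N_4=D_{a_4}$.

Let $j\le3$ and $t=g_{j+2}$. The braid $y_j$ fixes $\bg$ if and only if $\sigma_j^{a_j}y_{j+1}$ fixes
\[\sigma_{j+1}^{-1}\bg=(\dots,g,\ t,\ t^{-1}ht,\dots).\]
By Lemma \ref{fix}, this holds if and only if both $\sigma_j^{a_j}$ and $y_{j+1}$ fix the latter tuple. Hence
\[N_j(g,h)=\sum_tD_{a_j}(g,t)\,N_{j+1}(t,t^{-1}ht)=\sum_tD_{a_j}(g,t)\,N_{j+1}(t,h).\]
Therefore $N_1=D_{a_1}D_{a_2}D_{a_3}D_{a_4}$. The same induction, with part 2 of Lemma \ref{two}, shows that $y_1$ is the identity on $M(\bg)$ whenever it fixes $\bg$.

By \eqref{table}, $\sigma_1^{60}$ fixes every tuple. Let $\Gamma(g,h)$ be the value \eqref{gauss} for $j=60$. Then \eqref{bundlechar} gives
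\[105^5\,\chi(\beta(a_1,a_2,a_3,a_4))=\sum_{g,h\in C}(D_{a_1}D_{a_2}D_{a_3}D_{a_4})(g,h)\,\Gamma(g,h).\]
Since $D_{3p}=D_3$ and $D_{5p}=D_5$, the difference of the two values in the statement, multiplied by $105^5$, equals $\sum_{g,h}W(g,h)\Gamma(g,h)$. By \eqref{gauss} and Lemma \ref{count}, the real part of this sum is
\[\sum_{A_g\cap A_h=0}W(g,h)+\frac{20160}{p}.\]
The first term is an integer. The second is not, because $20160=2^6\cdot3^2\cdot5\cdot7$. So the sum is not zero.
\end{proof}

\section{$R$-matrices which are not generated by the known classes}\label{final}

\begin{theorem}\label{main}
Let $p>15126$ be a prime with $p\equiv3\pmod4$. The unitary $R$-matrix $R_p$ has finite braid group images. If $S$ is any $R$-matrix, of any dimension, which is equivalent to $R_p$, then:
\begin{itemize}
\item[1.] $S$ is neither locally monomial nor of group type;
\item[2.] $S$ is not of tower type;
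\item[3.] $S$ is indecomposable;
\item[4.] if $S=S'\boxtimes S''$, then one factor is a scalar and the other is equivalent to $R_p$.
\end{itemize}
For distinct primes $p$, the $R$-matrices $R_p$ are not equivalent.
\end{theorem}

\begin{proof}
The images are finite by Theorem \ref{existence}. Properties 1--4 are not affected by multiplying $S$ by a scalar, so we may assume that $\chi_S=\chi$. Then $\rho_S$ has the same irreducible constituents as $\pi_n$ for every $n$.

Part 1 follows from Propositions \ref{eigen}, \ref{values} and \ref{noline}. If $S$ were of tower type, then by Proposition \ref{mutation} and \eqref{shape} the value $\chi(\beta(a_1,a_2,a_3,a_4))$ would be symmetric in $a_3$ and $a_4$. This contradicts Proposition \ref{asym}, and proves part 2. Part 3 follows from Propositions \ref{indec} and \ref{values} with $a=15p$, since $61/105>1/2$. Part 4 follows from Propositions \ref{prime} and \ref{spectrum} with $H_1=\mu_5$ and $H_2=\mu_{12p}$.

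Finally, $|\chi(\sigma_1)|=1/(105p)$ is an invariant of equivalence.
\end{proof}

\begin{corollary}
No $R_p$ belongs to the class generated, in the sense of Definition \ref{generated}, by the $R$-matrices which are locally monomial, of group type or of tower type. In particular, Conjecture 1.1 of \cite{GR26} is false. It remains false after any finite collection of $R$-matrices is added to the generators.
\end{corollary}

\begin{proof}
Consider the class of all $R$-matrices which are not equivalent to $R_p$. It is closed under equivalence. By Theorem \ref{main}, it contains the three given classes and all decomposable $R$-matrices, and it is closed under products. So it contains the generated class.

The same argument applies after we add any generators which are not equivalent to $R_p$. Each new generator is equivalent to at most one $R_p$, and there are infinitely many admissible primes $p$.
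\end{proof}

Definition \ref{generated} does not allow passing to subrepresentations or replacing each strand by a cable. Our arguments do not cover these two operations.

\begin{question}
Is there a generated $R$-matrix whose braid group representations, possibly after cabling, contain those of $R_p$?
\end{question}

\begin{question}
What is the smallest dimension of an $R$-matrix which does not belong to the generated class?
\end{question}

\section{A concrete example}\label{concrete}

The following $9\times9$ matrix shows why we allowed arbitrary gluings and a coarse equivalence. It is not generated if we use only scalars, unitary changes of basis, products, and direct sums with the flip.

\begin{example}\label{small}
Let
\[J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B=\frac{1+J}{\sqrt2}.\]
Then $J^2=-1$, and $J\otimes1$ anticommutes with $1\otimes J$. So $B$ is an $R$-matrix on $\C^2$, with eigenvalues $e^{\pm\pi i/4}$. Let $\mu$ be a number of modulus $1$ which is not a root of unity. On $V=\C^2\oplus\C v_0$ define $R=B$ on $\C^2\otimes\C^2$, and
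\[R(x\otimes v_0)=-v_0\otimes x,\qquad R(v_0\otimes x)=x\otimes v_0,\qquad R(v_0\otimes v_0)=\mu\,v_0\otimes v_0\]
for $x\in\C^2$. The mixed terms are multiples of the flip, so $R$ is an $R$-matrix.

No non-zero vector $x\otimes x$ is an eigenvector of $B$, for otherwise $x\otimes x\otimes x$ would be a common eigenvector of two anticommuting invertible operators. Hence $v\otimes v$ is an eigenvector of $R$ only if $v\in\C v_0$. We use this in three of the following four steps.
\begin{itemize}
\item $R$ is not of group type. Otherwise $R^2=g\otimes g$ on $V_g\otimes V_g$, so each $g$ would be diagonalisable on $V_g$. Then $V$ would be spanned by vectors $v$ for which $v\otimes v$ is an eigenvector.
\item $R$ is not monomial in an orthonormal basis. A cycle of length $k$ in a monomial matrix contributes a coset of $\mu_k$ to its eigenvalues. The eigenvalue $\mu$ is simple and the others are roots of unity, so a multiple of $v_0$ would be a basis vector. Then $B$ would be monomial. Its eigenvalues would force it to be diagonal in a product basis, which is impossible.
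\item $R$ is not a multiple of a direct sum with the flip. The one-dimensional summand would be $\C v_0$, and the two mixed terms have different signs.
\item $R$ is not of tower type. By Lemmas \ref{towerchar} and \ref{partial}, $Z_1$ is a scalar for every $R$-matrix of tower type. Here $Z_1=\frac13\operatorname{diag}(\sqrt2,\sqrt2,\mu)$.
\end{itemize}
Since $\dim V=3$ is prime, $R$ is not a non-trivial product either. However, $R$ is decomposable, with a Gaussian block and a one-dimensional block. So, unlike the $R$-matrices $R_p$, it is generated in the sense of Definition \ref{generated}.
\end{example}

\end{document}
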